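\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\noindent{\it Proof.~~}}{\ \rule{1mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\newcommand{\subgp}[1]{\langle{#1}\rangle}

\begin{document}
\title{A Sharp Structure Threshold for Small Sum Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The structure theorems of Kemperman, Grynkiewicz and Hamidoune concern subsets of an abelian group with $|S+T|\le |S|+|T|$. We allow an arbitrary excess, and determine the exact size of $T$ beyond which a generating set $S$ must lie in a coset progression of width at most $|S+T|-|T|$. The admissible excess has order $\sqrt{|S||T|}$. In finite groups a narrow range of parameters is excluded, and we show that some exclusion is necessary.
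\end{abstract}

\section{Introduction}

Let $S,T$ be finite subsets of an abelian group $G$ and write $|S+T|=|S|+|T|+r$. The pairs with $r=-1$ were described by Kemperman \cite{kemp}, and those with $r=0$ by Grynkiewicz \cite{step}. Hamidoune \cite{ham} treated both cases together and identified the subgroups involved. Suppose that $r\le 0$, that $0\in S$ generates $G$, that $S+T$ is aperiodic, that $|S|\le |T|$ and that $|S+T|$ is at most about $2|G|/3$. Apart from a few small cases, his main theorems give a subgroup $H$, depending only on $S$, such that $S$ lies in a progression of $H$--cosets with at most $|S|+r+|H|$ elements. The set $T$ lies in a similar progression with the same difference.

For larger $r$, precise results have been obtained in special groups. When $|G|$ is prime, the case $r=1$ is treated in \cite{hsz}, and $r$ may be a small multiple of $|S|$ in \cite{sz,high}. Lev \cite{lev} considers $S=T$ in cyclic groups. For $G=\Z$, Grynkiewicz \cite{single} found the optimal range in which $S$ must lie in a short progression; Ruzsa \cite{ruzsa} had treated the real line. In general groups, Griesmer \cite{gri} proved a qualitative stability theorem. DeVos and Mohar \cite{dm} showed that a vertex-transitive graph of large diameter is ring-like if $m$ vertices separate two sets of size greater than $2m^3+m^2$.

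In this work we extend the progression structure of \cite{ham} to every $r$. The statements require three definitions.

Let $S$ be a finite generating subset of $G$ with $0\in S$. For a finite set $X$, put $\partial X=|X+S|-|X|$ and $X^S=G\setminus (X+S)$.

Let $H$ be a finite subgroup and let $\ell\ge 1$. A set $P=a+\{0,d,\dots,\ell d\}+H$ will be called a {\em full $H$--progression} with difference $d$ and {\em width} $\ell|H|$. We denote by $w(S)$ the least width of a full progression containing $S$, with $w(S)=\infty$ if there is none. Note that $S\subset P$ forces $d$ to generate $G/H$.

Next, with $H$ running over the finite subgroups of $G$, put
$$\lambda(S)=\min_H\ \max(|S+H|-2|H|,\ |H|).$$
Clearly $|S|/3\le \lambda(S)\le |S|$. If $|S|\ge 3$ and $G$ is torsion-free or of prime order, then $\lambda(S)=|S|-2$. Finally, writing $\lambda=\lambda(S)$, put
$$F(m)=F_S(m)=\sum_{i\ge 1}\max(m-i\lambda,0).$$

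Our main result is the following:

\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. Let $S$ be a finite generating subset of an abelian group $G$ with $0\in S$. Let $T$ be a finite subset of $G$ and put $m=|S+T|-|T|$. Assume that
$$\min(|T|,|T^S|)>F(m)\qquad\mbox{and}\qquad |G|\ge 2F(m)+Km.$$
Then the following hold:
\begin{itemize}
\item[(i)] $w(S)\le m$.
\item[(ii)] Every full progression $P\supset S$ of width $w(S)$ satisfies
$$|T+P|\le |T+S|+48\,\frac{m}{|S|}\,|P\setminus S|.$$
\end{itemize}
\end{theorem}

Here $P$ and its subgroup $H$ depend only on $S$. Since $m=|S|+r$, part (i) says that $|P\setminus S|\le r+|H|$, which is the bound of \cite{ham}. Part (ii) describes $T$. Indeed, if $T+P\ne G$, then $Z=\{x: x+P\subset T+P\}$ contains $T$ and is a union of $p$ progressions of $H$--cosets with the same difference as $P$, where
$$|Z\setminus T|+p\,w(S)=|T+P|-|T|\le m+48\,\frac{m}{|S|}\,(r+|H|).$$

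The threshold $F(m)$ cannot be lowered, even by one, for any $m>\lambda\ge 1$. The second hypothesis is void for infinite groups. For finite groups, the first hypothesis already gives $|G|>2F(m)+m$. So the second one excludes only pairs for which {\em both} $|T|$ and $|T^S|$ lie between $F(m)$ and $F(m)+Km$. One would like to drop it, but the resulting statement is false (Section \ref{sharp}). With no hypothesis on the sizes, we have:

\begin{corollary}\label{iso}
Let $S$ be a finite generating subset of an abelian group $G$ with $0\in S$. Let $T\subset G$ be finite and put $k=\min(|T|,|T^S|)$. Then
$$|S+T|\ge |T|+\min\Big(w(S),\ \sqrt{2\lambda k}-\frac{K\lambda}{2}\Big),$$
both for $\lambda=\lambda(S)$ and for $\lambda=|S|/3$. In both cases the factor $2$ under the root is best possible.
\end{corollary}

Recall that $\kappa_k(S)$ is the minimum of $\partial X$ over the finite sets $X$ with $|X|,|X^S|\ge k$.

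\begin{corollary}\label{kappa}
Let $S$ be as above, with $w=w(S)<\infty$. If $k>F(w-1)$ and $|G|\ge 2k+Kw$, then $\kappa_k(S)=w$.
\end{corollary}

For $G=\Z$, Theorem \ref{main}(i) is the result of \cite{single}. For $r\le 0$ and $S$ aperiodic, one has $F(m)<\max(4,|S|)$, in agreement with the size conditions of \cite{ham}. In that range \cite{ham,step} still say more in two respects: they describe $T$ exactly, and they allow dense sets, whereas Theorem \ref{main} needs $|G|\ge K|S|/2$. Our constant $K$ comes from Freiman's Theorem and is very large. We do not compute it.

The paper is arranged as follows. Section 2 collects the results that we quote. Section 3 deals with infinite groups. The count made there follows the reduction modulo the diameter used by Ruzsa \cite{ruzsa} and by Lev and Smeliansky \cite{ls}. We reduce instead modulo a generic linear form, an idea borrowed from Castelnuovo's use of a general hyperplane section. (For other links between small sumsets and function fields, see \cite{cz}.) Section 4 deduces (ii) from (i). In Section 5 we lift the finite case to an infinite group, in the spirit of the rectification principle \cite{blr}; the use of Freiman's Theorem on an iterated sumset follows \cite{tv}. Section 6 contains the examples and the proofs of the corollaries.

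\section{Some tools}

\subsection{Preliminaries}

We write $kA$ for the sum of $k$ copies of $A$.

\begin{theirtheorem}[Olson \cite{olson}]\label{olson}
Let $A$ be a finite generating subset of an abelian group $G$ with $0\in A$. If $X$ is finite and nonempty and $X+A\ne G$, then $|X+A|\ge |X|+|A|/2$. In particular, $kA=G$ whenever $k\ge 2|G|/|A|$.
\end{theirtheorem}

\begin{theirtheorem}[Petridis \cite{pet}]\label{petridis}
Let $S,T$ be finite nonempty subsets of an abelian group. Let $T_1$ be a nonempty subset of $T$ minimizing $\alpha=|T_1+S|/|T_1|$. Then $|T_1+Y+S|\le \alpha|T_1+Y|$ for every finite set $Y$. In particular, $|2S|\le |T+S|^2/|T|$.
\end{theirtheorem}

\begin{theirtheorem}[Hou, Leung and Xiang \cite{hlx}; see also \cite{bsz}]\label{hlx}
Let $L/E$ be an extension of fields of characteristic $0$, and let $X,Y$ be nonzero finite-dimensional $E$--subspaces of $L$. Let $XY$ be the span of their products. Then the stabilizer $M=\{z\in L: zXY\subset XY\}$ is a finite extension of $E$, and
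$$\dim XY\ge \dim X+\dim Y-[M:E].$$
\end{theirtheorem}

\begin{theirtheorem}[Green and Ruzsa \cite{gr}; Tao and Vu \cite{tv}]\label{freiman}
For every $c$ there is an integer $c'$ with the following property. Let $A$ be a finite subset of an abelian group $G$ with $0\in A$ and $|2A|\le c|A|$. Then there are a finite abelian group $H$, an integer $b\le c'$, a homomorphism $\pi:H\times\Z^b\to G$ and a box $Q=H\times\prod_{i=1}^b\{-N_i,\dots,N_i\}$ such that $A\subset\pi(Q)$, $|Q|\le c'|A|$, and $\pi$ is injective on $Q+Q$.
\end{theirtheorem}

To obtain this form, apply \cite[Theorem 1.1]{gr} and use $A\subset A-A$ to get a symmetric coset progression. Then make it $2$--proper by \cite[Corollary 1.18]{tv}.

\subsection{The function $F$}

On $[0,\infty)$ the function $F$ is convex and nondecreasing, and $F(0)=0$. Hence $F$ is superadditive and $F(m)/m$ is nondecreasing. Also
\begin{equation}\label{F}
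F(m+\lambda)=F(m)+m,\qquad \frac{m^2}{2\lambda}-\frac m2\le F(m)\le \frac{m^2}{2\lambda}.
\end{equation}
The lower bound is an equality at the multiples of $\lambda$, and $F$ is linear between them. The upper bound follows by comparison with an integral.

\section{The infinite case}

\begin{theorem}\label{infinite}
Let $S$ be a finite generating subset of an infinite abelian group $G$ with $0\in S$. If $T\subset G$ is finite and $|T|>F(\partial T)$, then $w(S)\le \partial T$.
\end{theorem}

\subsection{A generic hyperplane}

Write $S=\{s_0=0,s_1,\dots,s_n\}$, and let $G_0$ be the torsion subgroup of $G$, which is finite. Choose a surjective homomorphism $\psi:G\to\Z$ such that $\psi(s_i)=\psi(s_j)$ only if $s_i-s_j\in G_0$. Put $\psi_i=\psi(s_i)$ and $\ell=\max\psi_i-\min\psi_i\ge 1$.

Let $g=1+Y_1+\dots+Y_n$, and let $\mathcal O$ be the localization of $\C[Y_1,\dots,Y_n]$ at the prime $g$. It is a discrete valuation ring. Let $L=\mathcal O/g\mathcal O$ be its residue field, let $y_i\in L$ be the image of $Y_i$, and put $y_0=1$.

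For $a\in\Z^n$ put $\sigma(a)=\sum a_is_i\in G$, and give the monomial $Y^a$ the weight $\psi(\sigma(a))$. The highest weights add under multiplication of Laurent polynomials, and so do the lowest. Therefore:

\begin{quote}
$(*)$ A nonzero Laurent polynomial whose weights lie among $\ell$ consecutive integers has a nonzero image in $L$.
\end{quote}

Let $E$ be the field generated over $\C$ by the monomials $Y^a$ with $\sigma(a)=0$. By $(*)$ we have $E\subset\mathcal O$, so we may also regard $E$ as a subfield of $L$. Dimensions are taken over $E$ unless otherwise stated.

For a finite $X\subset G$, let $[X]\subset\mathcal O$ be the $E$--span of the monomials $Y^a$ with $\sigma(a)\in X$. Monomials with the same value of $\sigma$ are proportional over $E$. Those with distinct values are independent, as one sees by clearing denominators. Thus
$$\dim[X]=|X|\qquad\mbox{and}\qquad [X][X']=[X+X'].$$
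Let $V=Ey_0+\dots+Ey_n$ be the image of $[S]$ in $L$.

\begin{lemma}\label{degree}
$w(S)\le [L:E]$.
\end{lemma}

\begin{proof}
By $(*)$, the space $[X]$ embeds in $L$ for every finite $X\subset\psi^{-1}(\{0,\dots,\ell-1\})$. So if $[L:E]$ is finite, then $H=\ker\psi$ is finite and $\ell|H|\le [L:E]$. The set $S$ lies in a full $H$--progression of width $\ell|H|$.
\end{proof}

The next lemma is the main step. It shows that the only subgroups which affect growth in $L$ are the finite subgroups of $G$.

\begin{lemma}\label{growth}
Let $X$ be a nonzero finite-dimensional $E$--subspace of $L$ with $VX\ne L$. Then $\dim VX\ge \dim X+\lambda(S)$.
\end{lemma}

\begin{proof}
Let $M$ be the stabilizer of $VX$. Put $N=MV$ and $u=\dim_M N$. Since $NX=VX$, the stabilizer of $N$ is also $M$, and Theorem \ref{hlx} gives
$$\dim VX\ge \dim X+(u-1)[M:E].$$
We have $u\ge 2$, since otherwise $V\subset M$, whence $M=L$ and $VX=L$.

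Let $H$ be the subgroup of those $\sigma(a)\in G_0$ for which $y^a\in M$. By $(*)$, $[M:E]\ge |H|$. Let $v$ be the number of $H$--cosets meeting $S$. It is enough to prove that $v\le u+1$, for then
$$(u-1)[M:E]\ge \max(v-2,1)|H|\ge\lambda(S).$$

For $c=(c_0,\dots,c_n)\in M^{n+1}$, put $\langle c\rangle=\sum c_iy_i$ and $\Psi c=(\psi_ic_i)_i$. The $M$--subspace $R=\{c:\langle c\rangle=0\}$ has codimension $u$. Put $\omega=\sum\psi_iy_i$. Since $g$ divides no nonzero homogeneous linear form, $\omega\ne 0$. Put $\theta(c)=\langle\Psi c\rangle/\omega$.

For $1\le j\le n$ there is a $\C$--derivation $D_j$ of $L$ with
$$D_jy_i=\Big(\delta_{ij}-\frac{\psi_iy_j}{\omega}\Big)y_i\qquad(0\le i\le n),$$
because these values have sum $0$ and vanish for $i=0$. If $\sigma(a)=0$, then $\sum a_i\psi_i=0$ and $D_jy^a=a_jy^a$. Hence $D_jE\subset E$. By differentiating minimal polynomials, we get $D_jM\subset M$. So $\nabla_jc=(D_jc_i+\delta_{ij}c_i)_i$ defines a map from $M^{n+1}$ to itself, which commutes with $\Psi$.

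We have $D_j\langle c\rangle=\langle\nabla_jc\rangle-\theta(c)y_j$. Therefore
\begin{equation}\label{der}
\theta(c)\,y_j=\langle\nabla_jc\rangle\qquad (c\in R,\ 1\le j\le n).
\end{equation}
Since $y_1,\dots,y_n$ span $N$ over $M$, this shows that $\theta(c)$ stabilizes $N$. Thus $\theta(R)\subset M$, and the $M$--subspace
$$R_0=\{c\in R:\theta(c)=0\}$$
has codimension at most $u+1$ in $M^{n+1}$.

Let us show that $\Psi R_0\subset R_0$. Take $c\in R_0$. Then $\Psi c\in R$, and $\nabla_jc\in R$ by (\ref{der}). Applying (\ref{der}) to $\Psi c$, we get
$$\theta(\Psi c)\,y_j=\langle\Psi\nabla_jc\rangle=\theta(\nabla_jc)\,\omega\in M\omega\qquad(1\le j\le n).$$
Since $u\ge 2$, this forces $\theta(\Psi c)=0$, as required.

It follows that $R_0$ is spanned by eigenvectors of $\Psi$. By the choice of $\psi$, each of them is a relation among elements $y_i$ whose $s_i$ lie in a single $G_0$--coset. Divide these $y_i$ by one of them. Each quotient has a power in $M$, and $M\supset\C$. So the quotients generate a Galois extension of $M$ and are eigenvectors of its Galois group. Two of them belong to the same character exactly when their ratio is in $M$, that is, when the corresponding $s_i$ are congruent modulo $H$. Eigenvectors with distinct characters are independent. Hence every $c\in R_0$ satisfies
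$$\sum_{s_i\in s+H}c_iy_i=0\qquad\mbox{for every } s\in S.$$
These are $v$ nontrivial $M$--linear conditions with disjoint supports. Thus $v\le u+1$.
\end{proof}

\subsection{Proof of Theorem \ref{infinite}}

Put $m=\partial T$ and suppose that $w(S)>m$. For $i\ge 0$, let $X_i$ and $Z_i$ be the images in $L$ of $g^{-i}[T]\cap\mathcal O$ and $g^{-i}[T+S]\cap\mathcal O$. Let $x_i$ and $z_i$ be their dimensions. These spaces are the graded pieces of the $g$--adic filtrations, so
$$\sum x_i=|T|\qquad\mbox{and}\qquad\sum z_i=|T|+m.$$
We have $X_i\subset VX_i\subset Z_i$. Since $g\in[S]$, we also have $X_i\subset Z_{i+1}$, and hence $\sum_{i>j}z_i\ge\sum_{i\ge j}x_i$. Therefore, for every $j$,
\begin{equation}\label{layers}
m\ge x_j+\sum_{i\le j}(z_i-x_i).
\end{equation}
In particular $z_j\le m$, so $Z_j\ne L$ by Lemma \ref{degree}. By Lemma \ref{growth}, $z_i-x_i\ge\lambda$ whenever $x_i\ne 0$. Now (\ref{layers}) shows that the $k$th nonzero term of the sequence $(x_i)$ is at most $m-k\lambda$. Thus $|T|\le F(m)$, a contradiction.\ \rule{1mm}{2mm}

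\subsection{Lifts}

We shall use Theorem \ref{infinite} in the following form.

\begin{lemma}\label{lift}
Let $0\in S$ generate $G$. Let $\pi:\tilde G\to G$ be a homomorphism of abelian groups. Let $\tilde S,\tilde X\subset\tilde G$ be finite, with $0\in\tilde S$ and $\pi(\tilde S)=S$, and put $\tilde m=|\tilde X+\tilde S|-|\tilde X|$. If $|\tilde X|>F_S(\tilde m)$ and $\subgp{\tilde S}$ is infinite, then $\subgp{\tilde S}$ has rank one and $w(S)\le\tilde m$.
\end{lemma}

\begin{proof}
By superadditivity, we may replace $\tilde X$ by its intersection with some coset of $\subgp{\tilde S}$. So we may assume that $\tilde G=\subgp{\tilde S}$. Applying $\pi$ increases neither the order of a finite subgroup nor the number of its cosets met by the set. Hence $\lambda(\tilde S)\ge\lambda(S)$, and so $F_{\tilde S}\le F_S$. Similarly $w(S)\le w(\tilde S)$. By Theorem \ref{infinite}, $w(\tilde S)\le\tilde m$. In particular $\tilde G$ is cyclic modulo a finite subgroup.
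\end{proof}

\section{The structure of $T$}

The next result shows that (i) implies (ii) in Theorem \ref{main}.

\begin{proposition}\label{T}
Let $0\in S$ generate $G$, and let $T$ be a finite set such that $m=\partial T$ satisfies $w(S)\le m<|G|$. Let $P\supset S$ be a full $H$--progression of width $w=\ell|H|=w(S)$. Then
$$|T+P|\le |T+S|+48\,\frac m{|S|}\,|P\setminus S|.$$
\end{proposition}

\begin{proof}
Use the difference of $P$ to identify $G/H$ with $\Z/q\Z$, or with $\Z$ if $q=|G/H|=\infty$. We have $q>\ell$. Call the image of an element its {\em level}. By the minimality of $w$, both extreme cosets of $P$ meet $S$. After translating $S$ and $P$, we may assume that $P$ consists of the levels $0,\dots,\ell$, that $0\in S$, and that some $e\in S$ has level $\ell$. Note that $m\ge w\ge|S|/2$.

Put $D=(T+P)\setminus(T+S)$, and take a minimal $T_0\subset T$ with $D\subset T_0+P$. Then $|D|\le|T_0||P\setminus S|$, so it suffices to show that $|T_0|\le 48m/|S|$. By minimality, any $\ell$ consecutive levels contain at most two elements of $T_0$. If $q\le 3\ell$, then $|T_0|\le 6$ and we are done. Assume that $q>3\ell$, and put
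$$B=\big((T+S)\cup(T+S-e)\big)\setminus T.$$
Clearly $|B|\le 2m$.

{\bf Claim.} If $t\in T_0$ has level $i$, then the levels $i-\ell,\dots,i+2\ell-1$ contain at least $|S|/4$ elements of $B$.

Each element of $B$ is counted for at most six elements $t$. So the Claim gives $|T_0||S|/4\le 12m$, as required.

To prove the Claim, translate $T$ so that $t=0$. Let $\tilde G$ be the group of pairs $(x,i)\in G\times\Z$ such that $i$ represents the level of $x$. Lift $S$ to $\tilde S$, using $0\le i\le\ell$. The group $\subgp{\tilde S}$ meets $H\times\{0\}$ in some $H'\times\{0\}$, and projects onto some $a\Z$ with $a\ge 1$. Then $w(S)\le\ell|H'|/a$. Hence $H'=H$ and $a=1$, so $\tilde S$ generates $\tilde G$.

The group $\bar G=\tilde G/\subgp{(e,\ell)}$ has order $w$. It is generated by the image $\bar S$ of $\tilde S$, and $|\bar S|\ge|S|/2$. For $k=-1,0,1$, let $I_k$ be the union of the levels $k\ell,\dots,(k+1)\ell-1$. With these integer levels, $I_k$ maps bijectively onto $\bar G$. Let $X_k$ be the image of $T\cap I_k$. An element of $I_k$ with image in $X_k+\bar S$ has the form $t'+s$ or $t'+s-e$, with $t'\in T$ and $s\in S$. So it lies in $T\cup B$.

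If some $X_k$ is nonempty with $X_k+\bar S\ne\bar G$, then $|B\cap I_k|\ge|\bar S|/2\ge|S|/4$ by Theorem \ref{olson}. So assume that every $I_k$ meeting $T$ lies in $T\cup B$. This applies to $I_0$. If $I_k$ misses $T$ for some $k=\pm1$, then $B$ contains the $w$ elements of
$$(I_0\setminus T)\cup\big((I_0\cap T)+ke\big).$$
Otherwise take $x\in P\cap D$. The set $x-S$ misses $T$ and lies in $I_{-1}\cup I_0\cup I_1$, so it lies in $B$.
\end{proof}

\section{The finite case}

\subsection{Periodic paths}

\begin{lemma}\label{paths}
Let $0\in S$ generate a finite abelian group $G$. Let $0\in\tilde S$ be a finite generating subset of an abelian group $\tilde G$ of rank $\rho$, and let $\pi:\tilde G\to G$ be a homomorphism with $\pi(\tilde S)=S$. Let $X\subset G$ satisfy $|X|>F(\partial X)$. Then there are $x\in\pi^{-1}(X)$ and a subgroup $N\subset\ker\pi$ such that:
\begin{itemize}
\item[(i)] For every $\nu\in N$, there is a path from $x$ to $x+\nu$ inside $\pi^{-1}(X)$ with steps in $\tilde S-\tilde S$.
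\item[(ii)] The rank of $N$ is at least $\rho-1$. It equals $\rho$ if $\partial X<w(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Join two elements of $X$ when their difference is in $S-S$. Distinct components have disjoint sums with $S$. By superadditivity, we may assume that $X$ is connected.

Define a graph on $\pi^{-1}(X)$ in the same way, using $\tilde S-\tilde S$. Let $C$ be a component, and let $N$ be its stabilizer in $\ker\pi$. Then (i) holds for any $x\in C$. Since paths lift, $\pi(C)=X$.

Suppose that $x+s=x'+s'+\nu$, with $x,x'\in C$, $s,s'\in\tilde S$ and $\nu\in\ker\pi$. Then $x'+\nu\in C$, and hence $\nu\in N$. So the images of $C$ and $C+\tilde S$ in $\tilde G/N$ have $|X|$ and $|X+S|$ elements. By Lemma \ref{lift}, the group $\tilde G/N$ has rank at most one, and it is finite if $\partial X<w(S)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{infinite} and Proposition \ref{T}, it remains to prove (i) for finite $G$. Suppose that $w(S)>m$.

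The set $C=-T^S$ satisfies $C^S\supset -T$, and hence $\partial C\le m$. Replacing $T$ by $C$ if necessary, we may assume that $|T|\le|T^S|$, and so $|T|\le |G|/2$. Put $J=|T|/m$. By Theorem \ref{olson} and (\ref{F}),
\begin{equation}\label{sizes}
\frac\lambda2\le\frac{|S|}2\le m<(2J+1)\lambda.
\end{equation}
We fix a large absolute constant $J_0$, as required in Case 1, and then take $K$ large enough.

\medskip
{\bf Case 1.} $J>J_0$.

Let $K_1$ be the constant $c'$ of Theorem \ref{freiman} for $c=8$. Put
$$K_2=K_1^{K_1+1},\qquad K_3=40K_2,\qquad K_4=24K_3^2.$$

Take $T_1\subset T$ as in Theorem \ref{petridis}. Then $\partial T_1\le |T_1|/J\le m$. Since $F(x)/x$ is nondecreasing, $|T_1|>F(\partial T_1)$. For $0\le i\le J/2$ we have $(1+1/J)^i\le 1+\frac{3i}{2J}$. Also $m\le 3J\lambda$ by (\ref{sizes}). So Theorem \ref{petridis} gives, for these $i$,
\begin{equation}\label{pl}
|T_1+iS|\le|T|+\tfrac32im<2|T|\le|G|,\qquad \partial(T_1+iS)\le m+5i\lambda.
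\end{equation}

{\bf Step 1.} {\it A multiple of $S$ with small doubling.}

Let $l$ be the largest power of $2$ not exceeding $J/K_3$. By (\ref{pl}),
$$|lS|\le 2|T|\le 6J^2|S|\le K_4l^2|S|.$$
For large $J_0$ we have $l>K_4$. Hence there is a power of $2$, say $j<l$, with $|2jS|\le 8|jS|$. Take the largest one. Then $|2jS|\le(2j/l)^3|lS|$, and so
\begin{equation}\label{scale}
|S|\le|jS|\le 8K_4j^3|S|/l\le 4K_4j^2|S|.
\end{equation}
In particular $j^3\ge l/(8K_4)$. So $j>108K_2K_4$ if $J_0$ is large.

\medskip
{\bf Step 2.} {\it A lift of rank at most two.}

Apply Theorem \ref{freiman} to $jS$, and let $\tilde S\subset Q$ be the lift of $S$. Since $\pi$ is injective on $Q+Q$, induction gives $i\tilde S\subset Q$ for $i\le j$. Restrict $\pi$ to $\tilde G=\subgp{\tilde S}$, and let $\rho\le K_1$ be the rank of $\tilde G$.

Choose $e_1,\dots,e_\rho\in\tilde S$ whose determinant in $\tilde G\otimes\R$ has the largest absolute value. Let $\iota:\tilde G\to\R^\rho$ give the coordinates in this basis. By Cramer's rule, $\iota(\tilde S)\subset[-1,1]^\rho$. Put $\bar G=\tilde G/\subgp{e_1,\dots,e_\rho}$.

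Exactly $j^\rho|\bar G|$ elements $x\in\tilde G$ have $\iota(x)\in[0,j)^\rho$. Since every $je_i$ is in $Q$, these elements lie in the box obtained from $Q$ by multiplying each $N_i$ by $K_1$. Hence
\begin{equation}\label{index}
j^\rho|\bar G|\le K_1^{K_1}|Q|\le K_2|jS|.
\end{equation}
On the other hand $\iota(i\tilde S)\subset[-i,i]^\rho$ for $i\ge 1$. Therefore
\begin{equation}\label{image}
\mbox{the image of $i\tilde S$ in $\bar G$ has at least $|iS|/(3i)^\rho$ elements.}
\end{equation}
Taking $i=1$ and using (\ref{scale}) and (\ref{index}), we get $1\le 4K_2K_4j^2(3/j)^\rho$. Since $j>108K_2K_4$, it follows that $\rho\le 2$.

\medskip
{\bf Step 3.} {\it A multiple of $\tilde S$ containing a cube.}

Put $k_0=6K_2j$ if $\rho\le 1$, and $k_0=72K_2K_4$ if $\rho=2$. Then $k_0\tilde S$ maps onto $\bar G$. This follows from Theorem \ref{olson} and (\ref{scale})--(\ref{image}), taking $i=j$ in the first case and $i=1$ in the second.

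Put $k=5k_0+8$. If $\rho\le 1$, then $k\le 38K_2j\le J/2$. If $\rho=2$, then $k$ is an absolute constant, so again $k\le J/2$ for large $J_0$.

Let $x\in\tilde G$ satisfy $\iota(x)\in[k_0,k_0+4]^\rho$. Write $x=y+\sum a_ie_i$ with $y\in k_0\tilde S$ and $a_i\in\Z$. Then $0\le a_i\le 2k_0+4$, and hence $x\in k\tilde S$.

Put $X=-(G\setminus(T_1+kS))$, which is nonempty by (\ref{pl}). Let $z\in\R^\rho$ have all its coordinates equal to $-(k_0+2)$. Since $0\notin T_1+X+kS$, we conclude:

\begin{quote}
$(**)$ There are no $x\in\pi^{-1}(T_1)$ and $x'\in\pi^{-1}(X)$ with $\|\iota(x)+\iota(x')-z\|_\infty\le 2$.
\end{quote}

{\bf Step 4.} {\it Two paths must cross.}

For $\rho=0$, the statement $(**)$ is absurd.

Let $\rho\ge 1$. Since $\partial T_1<w(S)$, Lemma \ref{paths} applied to $T_1$ gives a subgroup $N$ of rank $\rho$. For $\nu\in N$, repeat the path from $x$ to $x+\nu$ periodically and apply $\iota$. We get a polygonal line $\gamma:\R\to\R^\rho$ with $\gamma(t+1)=\gamma(t)+\iota(\nu)$. Its edges have length at most $2$ in the sup norm. So each of its points is within distance $1$ of $\iota(\pi^{-1}(T_1))$.

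If $\rho=1$, take $\iota(\nu)\ne 0$. Then $\gamma$ is onto, contradicting $(**)$.

Assume that $\rho=2$, and recall that $k$ is then an absolute constant. The set $X+S$ misses $-(T_1+(k-1)S)$. By (\ref{pl}),
$$\partial X\le\partial(T_1+(k-1)S)\le m+5k\lambda.$$
By (\ref{F}) and (\ref{sizes}), it follows that
$$F(\partial X)\le F(m)+5k(m+5k\lambda)\le F(m)+(5k+50k^2)m.$$
On the other hand,
$$|X|\ge\frac{|G|}2-2km\ge F(m)+\Big(\frac K2-2k\Big)m.$$
Thus $|X|>F(\partial X)$ if $K$ is large.

Lemma \ref{paths}, applied to $X$, now gives a polygonal line $\gamma'$ with period $\iota(\nu')\ne 0$, which stays within distance $1$ of $\iota(\pi^{-1}(X))$. Choose $\nu\in N$ with $\iota(\nu)$ independent of $\iota(\nu')$. The map $(t,t')\mapsto\gamma(t)+\gamma'(t')$ is the sum of a linear automorphism of $\R^2$ and a bounded continuous map. By Brouwer's fixed point theorem it takes the value $z$. This contradicts $(**)$.

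\medskip
{\bf Case 2.} $J\le J_0$ and $|S|\le 6|T|$.

By (\ref{sizes}), the ratios between $|S|$, $|T|$ and $|S+T|$ are bounded in terms of $J_0$. By Theorem \ref{petridis}, so is $|2A|/|A|$, where $A=S\cup T$. Apply Theorem \ref{freiman} to $A$, and lift $S$ and $T$ to $\tilde S,\tilde T\subset Q$. Then $|\tilde S+\tilde T|=|S+T|$.

If $K$ is large, then $|H|\le|Q|<Km\le|G|$. Since $\subgp{\tilde S}$ maps onto $G$, it is not contained in $H\times\{0\}$, and so it is infinite. By Lemma \ref{lift}, $w(S)\le m$, a contradiction.

\medskip
{\bf Case 3.} $|S|>6|T|$.

We may assume that $0\in T$. We shall lift $S$ and $T$ to $G\times\Z$ so that $0\in\tilde S$, $|\tilde S+\tilde T|=|S+T|$ and $\subgp{\tilde S}$ is infinite. Lemma \ref{lift} will then give a contradiction.

If $\subgp T\ne G$, lift $x$ to $(x,0)$ when $x\in\subgp T$, and to $(x,1)$ otherwise.

Assume that $\subgp T=G$, and exchange the roles of the two sets. Since $|T|>F(m)\ge m-|S|$, the number $m'=|S+T|-|S|$ is less than $2|T|$. By (\ref{F}) and $\lambda(T)\ge|T|/3$, we get $F_T(m')\le 6|T|<|S|$. Take $K\ge 100$. Since $|G|\ge K|S|/2\ge 3K|T|$, we have
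$$|G|-|S+T|\ge|S|\qquad\mbox{and}\qquad |G|\ge 2F_T(m')+Km'.$$
So the exchanged pair satisfies the hypotheses of the theorem and falls under Case 1 or Case 2. Hence $w(T)\le m'$.

Let $P\supset T$ be a full $H$--progression of width $\ell|H|=w(T)$. Then $|P|<4|T|$. By Proposition \ref{T},
$$|S+P|\le|S|+290|T|<50|S|\le|G|.$$
Define levels in $\Z/q\Z$ as in Section 4. Translate $T$ and $P$ so that $P$ has levels $0,\dots,\ell$. Then $S+P$ misses some level $a$, with $0<a<q$. Lift $T$ using integer levels in $[0,\ell]$, and lift $S$ using integer levels in $(a-q,a)$. All the levels of $\tilde S+\tilde T$ lie in $(a-q,a)$, so $|\tilde S+\tilde T|=|S+T|$. Since $S\not\subset H$, the group $\subgp{\tilde S}$ is infinite.\ \rule{1mm}{2mm}

\section{Sharpness and consequences}\label{sharp}

{\bf The threshold $F(m)$ is exact.} Let $m>\lambda\ge 1$ be integers. In $\Z^2$ take
$$S=\{(i,0):0\le i\le\lambda\}\cup\{(0,1)\},\qquad T=\{(i,j):j\ge 0,\ 0\le i<m-(j+1)\lambda\}.$$
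Then $\lambda(S)=\lambda$. The rows of $T$ have lengths $m-\lambda,m-2\lambda,\dots$, and those of $S+T$ have lengths $m,m-\lambda,\dots$. So $\partial T=m$ and $|T|=F(m)$, while $w(S)=\infty$. The same sets work in $(\Z/p\Z)^2$ for every large prime $p$, since then $w(S)\ge p$.

\medskip
{\bf The hypothesis on $|G|$ cannot be dropped.} In $(\Z/2\Z)^4$, let $S=T$ consist of $0$ and a basis. Then $|S+T|=11$, $m=6$ and $|T|=|T^S|=5$. If $|H|=2$, then $|S+H|\ge 8$. It follows that $\lambda(S)=3$ and $F(m)=3<5$. But $G/H$ is cyclic only when $|H|\ge 8$, so $w(S)=8>m$.

Taking the product of the group and of both sets with $\Z/p\Z$, for a prime $p\ge 17$, multiplies all these numbers by $p$. So there are arbitrarily large counterexamples.

\medskip
{\bf The error term in (ii) has the right order.} Let $\{0,\ell\}\subset S\subset P=\{0,\dots,\ell\}$, with $S$ generating $\Z$. Let $T$ consist of a long interval and $p$ points far from it and from each other. Then $m=\ell+p(|S|-1)$ and $|T+P|-|T+S|=p|P\setminus S|$.

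\medskip
\noindent{\it Proof of Corollary \ref{iso}.~~}
Put $m=\partial T$ and suppose that $m<w(S)$. By Theorem \ref{main}, either $k\le F(m)$ or $2k\le|G|<2F(m)+Km$. By (\ref{F}), in both cases
$$k\le\frac{m^2}{2\lambda}+\frac{Km}2\qquad\mbox{for every } 0<\lambda\le\lambda(S).$$
Thus $2\lambda k\le(m+K\lambda/2)^2$.

In the first example above, $m\sim\sqrt{2\lambda(S)|T|}$ as $m\to\infty$. Now take that example with $\lambda=1$, and form its product with any finite abelian group. Then $\partial T\sim\sqrt{2|S||T|/3}$.\ \rule{1mm}{2mm}

\medskip
\noindent{\it Proof of Corollary \ref{kappa}.~~}
If $|X|,|X^S|\ge k$ and $\partial X\le w-1$, then Theorem \ref{main} applies to $X$ and gives a contradiction. So $\kappa_k(S)\ge w$.

Let $P\supset S$ be a full $H$--progression of width $w$. Let $X$ be a progression of $\lceil k/|H|\rceil$ cosets of $H$ with the same difference. Then $k\le|X|<k+w$ and $\partial X\le w$. Also $|X^S|\ge|G|-k-2w\ge k$.\ \rule{1mm}{2mm}

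\end{document}
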